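# No outliers for random kernel matrices with polynomial scaling: general data and general kernels

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kogan, Nandy and Huang proved that, when $n\asymp p^\ell$, the norm of the bulk part of an inner-product kernel matrix converges to the edge of the limiting spectrum. Their theorem requires $\pm1$ data and an analytic kernel of small exponential type. We prove that the whole spectrum of the bulk part converges to the limiting support, for any i.i.d. coordinates with finite moments and any $C^\ell$ kernel of moderate growth. The smoothness exponent $\ell$ is optimal. No smoothness is needed if the coordinates have a bounded density, and on the sphere we find the necessary and sufficient condition on the kernel. These results follow from a theorem for kernels on an arbitrary probability space.

## 1. Introduction

Let $X_1,\dots,X_n$ be independent with law $\nu$. For a symmetric function $f$, put
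$$K[f]_{ij}=n^{-1/2}f(X_i,X_j)\,\mathbf 1_{i\ne j}.$$
We study $K[\kappa]$ for $\kappa(x,y)=k(\langle x,y\rangle/\sqrt p)$ on $\mathbb R^p$, as $p\to\infty$ with $n/p^\ell\to\gamma$. The integer $\ell\ge1$ and the function $k$ are fixed.

Let $\xi\sim N(0,1)$, let $H_d$ be the orthonormal Hermite polynomials, and set
$$a_d=\mathbb E[k(\xi)H_d(\xi)],\qquad a=a_\ell,\qquad b=\sum_{d>\ell}a_d^2 .$$
Let $\mu_{a,b,\gamma}$ be the law with $R$-transform $bw+a^2w/(1-a\sqrt{\gamma\,\ell!}\,w)$. It is the free convolution of a semicircle law with a centred, dilated Marchenko–Pastur law.

### Previous results

The empirical spectral distribution of $K[\kappa]$ converges to $\mu_{a,b,\gamma}$. This is due to Cheng and Singer [CS] for $\ell=1$, and to Lu and Yau [LY] and Dubova, Lu, McKenna and Yau [DLMY] in general. To my knowledge, the best results on extreme eigenvalues are the following.

* For $\ell=1$, Fan and Montanari [FM] found the limit of the norm for Gaussian data and odd $C^1$ kernels. Up to a rank-two correction, they also treated polynomial kernels with symmetric i.i.d. coordinates.
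* For general $\ell$, Kogan, Nandy and Huang [KNH, Theorem 1.7] showed that the norm converges to $\max\{|x|:x\in\operatorname{supp}\mu_{a,b,\gamma}\}$ once the components of degree less than $\ell$ are removed. They assume uniform $\pm1$ coordinates and an analytic $k$ with $|k(x)|\le Ae^{\alpha|x|}$ for a small $\alpha$; their proof uses this bound for complex $x$. Their Theorem 1.5 allows other coordinates, but it concerns series of multilinear kernels, which are in general not functions of $\langle x,y\rangle$.
* The later bounds of Kaushik, Romberg and Muthukumar [KRM] and Fernandez and Zhu [FZ] allow rough kernels, but lose logarithmic factors.
* The local laws of Fan, Ma, Paquette and Wang [FMPW] and Ma and Misiakiewicz [MM] exclude outliers for Gram matrices of feature vectors of dimension $\asymp n$ with concentrated quadratic forms. The kernels here are indefinite and have far more than $n$ features.

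### New results

We first define the bulk part. If $\nu$ is a product measure, let $\mathcal V$ be the span of the monomials that involve fewer than $\ell$ variables, each with exponent at most $\ell+1$. If $\nu$ is uniform on $\sqrt p\,S^{p-1}$, let $\mathcal V$ be the polynomials of degree less than $\ell$. In both cases $\dim\mathcal V=O(p^{\ell-1})$. Let $P$ be the orthogonal projection of $L^2(\nu)$ onto $\mathcal V$, let $P^\perp=I-P$, and set
$$f=(P^\perp\otimes P^\perp)\kappa,\qquad \widetilde K=K[f].\tag{1}$$
For $\pm1$ data this is exactly the bulk part in [KNH]. We prove
$$d_H\big(\operatorname{spec}\widetilde K,\ \operatorname{supp}\mu_{a,b,\gamma}\big)\to0,\tag{2}$$
where $d_H$ is the Hausdorff distance. This gives the limits of the norm and of both extreme eigenvalues. It also excludes eigenvalues from the gaps of the support.

**Theorem 1.** Let the coordinates be i.i.d. with a fixed law $\nu_1$ of mean $0$ and variance $1$, with all moments finite. Let $W(t)=(1+|t|)^M$ for some $M\ge0$. If $\nu_1$ is subgaussian, $W(t)=e^{M|t|}$ is also allowed. Assume one of the following:

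* **(a)** $k\in C^\ell(\mathbb R)$ and $|k^{(j)}|\le CW$ for $0\le j\le\ell$;
* **(b)** $\nu_1$ has a bounded density, $k$ is Borel, and $|k|\le CW$.

Suppose $n/p^\ell\to\gamma\in[0,\infty)$ and $n\ge p^{\ell-1+c}$ for some $c>0$. Then (2) holds almost surely. Moreover $K[\kappa]-\widetilde K$ is the sum of a matrix of rank $O(p^{\ell-1})$ and a diagonal matrix whose norm tends to $0$ almost surely.

The case $\gamma=0$ covers $n\asymp p^\alpha$ for non-integer $\alpha$.

**Theorem 2.** Let $n/p^\ell\to\gamma\in(0,\infty)$ and $\mathbb Ek(\xi)^2<\infty$.

1. On the sphere, (2) holds in probability **if and only if** $u^4\,\mathbb P(|k(\xi)|>u)\to0$ as $u\to\infty$.
2. On $\{\pm1\}^p$, (2) holds in probability if $k\in C^{\ell-1}$, $k^{(\ell-1)}$ is locally absolutely continuous, $\mathbb E|k^{(\ell)}(\xi)|<\infty$, and $|k(t)|\le Ce^{t^2/8}$.
3. On $\{\pm1\}^p$, the constant $1/8$ cannot be increased. There is also a bounded $k$, with $k^{(\ell-1)}$ Hölder of every exponent less than $1$, for which $\|\widetilde K\|\to\infty$ in probability along $p=4^j$.

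Thus the smoothness exponent in Theorem 1(a) cannot be lowered.

The tensor result [KNH, Theorem 1.2] concerns a fixed degree $d$. For growing $d$, the Marchenko–Pastur law was studied in [BVZ, Y]. For $\pm1$ data we obtain the spectral edges up to a sharp threshold that is linear in $p$. Write $x_S=\prod_{i\in S}x_i$, and let $\alpha_*\approx0.110$ be the point of $(0,\frac12)$ whose binary entropy is $\frac12$.

**Theorem 3.** Let the $X_i$ be uniform on $\{\pm1\}^p$. Let $1\le d=d(p)\le p/2$, $N=\binom pd$ and $n/N\to y\in(0,\infty)$. Let $\Gamma$ be the Gram matrix of the $n$ unit vectors $N^{-1/2}((X_i)_S)_{|S|=d}$. Fix $c>0$. If $d\le(\alpha_*-c)p$, then $\operatorname{spec}\Gamma$ converges in probability, in Hausdorff distance, to the support of the Marchenko–Pastur law of ratio $y$. This fails if $d\ge(\alpha_*+c)p$ and $y<1$.

**Method.** We represent the random matrix by a deterministic operator and split that operator into creation, annihilation and conservation parts. Such models are classical in free probability [NS]. They were recently used for norm bounds by Heidary [H] and by Bandeira, Kunisky, Nizić-Nikolac, Pesenti and Wang [BKNPW]. We show that the relations of the free model hold approximately at low Hoeffding degree. We reach low degree with an exponential weight, in the manner of Combes and Thomas [CT].

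**Conventions.** A sequence is *negligible* if it is $O(n^{-L})$ for every $L$. An event holds *with overwhelming probability* (w.o.p.) if its complement has negligible probability. We write $f_x=f(x,\cdot)$, and $T_f$ is the integral operator with kernel $f$ on $L^2(\nu)$. The variables $X,Y$ are independent with law $\nu$.

## 2. A theorem for arbitrary kernels

Fix real numbers $\theta_0=0,\theta_1,\dots,\theta_r$ and $v_0,\dots,v_r\ge0$. Let $\mu$ be the law with $R$-transform $\sum_sv_sw/(1-\theta_sw)$. It is a free convolution of semicircle laws and centred, dilated Marchenko–Pastur laws, so it has compact support.

Put $G(z)=\int(z-x)^{-1}d\mu(x)$ and $\omega=1/G$. By the definition of the $R$-transform,
$$z=\omega(z)+\sum_s\frac{v_s}{\omega(z)-\theta_s}\tag{3}$$
near infinity. By meromorphic continuation, (3) holds on $\mathbb C\setminus\operatorname{supp}\mu$. Hence $\omega$ has no poles there and omits each $\theta_s$ with $v_s>0$. It also omits $0$. Define
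$$\Sigma=\operatorname{supp}\mu\ \cup\ \{z\in\mathbb R\setminus\operatorname{supp}\mu:\ \omega(z)=\theta_s\text{ for some }s\}.$$
By (3), the second set is finite. It is empty if $v_s>0$ whenever $\theta_s\neq0$. For real $z\notin\Sigma$ we have $\omega'=-G'/G^2>0$, so differentiating (3) gives
$$\rho(z)^2:=\sum_s\frac{v_s}{(\omega(z)-\theta_s)^2}<1.\tag{4}$$

Now let the probability space $(\Omega,\nu)$ and the real symmetric kernel $f$ depend on $n$. Let $\Pi_0,\dots,\Pi_r$ be orthogonal projections on $L^2(\nu)$ with sum $I$. Put
$$T=\sqrt n\,T_f,\qquad \Theta=\sum_s\theta_s\Pi_s,\qquad g_s(x,y)=\langle f_x,\Pi_sf_y\rangle .$$

**Theorem 4.** Suppose there are $\varepsilon=o(1/\log n)$, $\beta=o(n^{-2})$ and $\delta=o(1)$ such that:

* **(H1)** $\|T-\Theta\|\to0$.
* **(H2)** $|f|\le\varepsilon\sqrt n$.
* **(H3)** $g_s(x,x)\le v_s+\delta$ for all $x,s$. The set $\Omega_0$ where $g_s(x,x)<v_s-\delta$ for some $s$ has measure at most $n\beta$.
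* **(H4)** Every section of $\Delta=\{(x,y):\max_s|g_s(x,y)|>\varepsilon\}$ has measure at most $\beta$.

Then for each $\eta>0$, outside an event of probability at most $2n^2\beta$ plus a negligible term,
$$\operatorname{spec}K[f]\subset\Sigma+(-\eta,\eta),\qquad \operatorname{supp}\mu\subset\operatorname{spec}K[f]+(-\eta,\eta).\tag{5}$$

The proof has six steps. Write $K=K[f]$. We may assume $\varepsilon\ge\log^{-2}n$.

### Step 1. A deterministic operator

Attach an independent uniform sign to each point. That is, replace $\Omega$ by $\Omega\times\{\pm1\}$, let $f$ ignore the sign, and add the functions that are odd in the sign to the range of $\Pi_0$. The hypotheses are unaffected. Let $e(x)$ be the sign of $x$, so that $\Pi_0e=e$.

We work in the real space $L^2(\Omega^n,\nu^{\otimes n})$. Operators on $L^2(\nu)$ act on the variable $x_1$, and $e$ also denotes $e(x_1)$. For $2\le j\le n$, define
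$$(M_ju)(x)=n^{-1/2}f(x_1,x_j)\,u(x^{(1j)}),\qquad \mathbf K=\sum_{j=2}^nM_j,$$
where $x^{(1j)}$ is $x$ with $x_1$ and $x_j$ exchanged. Each $M_j$ is self-adjoint, with norm at most $\varepsilon$.

Let $\mathcal E$ be a permutation-invariant event that does not depend on the signs. For a bounded Borel function $F$, put $\psi_F=\mathbf 1_{\mathcal E}\sum_iF(K)_{1i}\,e(x_i)$. Exchanging $x_1$ and $x_j$ replaces row $1$ by row $j$ in this formula. This observation and averaging over the signs give
$$\mathbf K\psi_F=\psi_{\lambda F(\lambda)},\qquad \langle e,\psi_F\rangle=\tfrac1n\mathbb E[\mathbf 1_{\mathcal E}\operatorname{tr}F(K)],\qquad \|\psi_F\|^2=\tfrac1n\mathbb E[\mathbf 1_{\mathcal E}\operatorname{tr}F(K)^2].\tag{6}$$

Let $E_j$ integrate out $x_j$, let $D_j=I-E_j$, and let $\mathcal N=\sum_{j\ge2}D_j$. Then $\mathbf K=\Lambda+B+B^*+V$, where
$$\Lambda=\sum_{j\ge2}E_jM_jE_j,\qquad B=\sum_{j\ge2}D_jM_jE_j,\qquad V=\sum_{j\ge2}D_jM_jD_j .$$
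The operator $M_j$ commutes with $E_i$ for $i\notin\{1,j\}$. Hence $\Lambda$ and $V$ commute with $\mathcal N$, and $\mathcal NB=B(\mathcal N+1)$. Also $\mathcal Ne=B^*e=0$.

Direct computation gives $E_jM_jE_j=n^{-1}TE_j$ and $|\langle u,Vu\rangle|\le\varepsilon\langle u,\mathcal Nu\rangle$. It also gives $\|M_jE_j\|^2\le n^{-1}\sup_x\|f_x\|^2$. Therefore
$$\Lambda=T\Big(1-\frac{\mathcal N+1}n\Big),\qquad \|Vu\|\le\varepsilon\|\mathcal Nu\|,\qquad \|E_jM_j\|\le Cn^{-1/2}.\tag{7}$$

### Step 2. The free relations

Let $\chi_{ij}=\mathbf 1_\Delta(x_i,x_j)$. Define a seminorm by
$$[u]^2=\varepsilon\langle u,(\mathcal N+1)u\rangle+\sum_{j\ge2}\|\chi_{1j}D_ju\|^2 .$$

**Lemma 5.** For all $u,u'$ and $s$,
$$\big|\langle Bu',\Pi_sBu\rangle-\langle u',g_s(x_1,x_1)u\rangle\big|\le C[u][u'].$$
In particular, $\|Bu\|\le C(\|u\|+[u])$.

*Proof.* Expand the first inner product as $\sum_{i,j\ge2}\langle D_iM_iE_iu',\Pi_sD_jM_jE_ju\rangle$.

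For $i=j$, write $D_j=I-E_j$. The term equals
$$n^{-1}\big\langle u',\big(g_s(x_1,x_1)-n^{-1}T\Pi_sT\big)E_ju\big\rangle .$$
We have $\sum_jE_j=n-1-\mathcal N$, $\|T\|=O(1)$ and $1/n\le\varepsilon$. So these terms sum to $\langle u',g_s(x_1,x_1)u\rangle+O([u][u'])$.

For $i\ne j$, commuting the projections turns the term into $\langle M_iU',\Pi_sM_jU\rangle$, where $U'=E_iD_ju'$ and $U=E_jD_iu$. Suppress all variables except $x_1,x_i,x_j$, so that $U'=U'(x_1,x_j)$ and $U=U(x_1,x_i)$. Integrating over $x_1$ first, the term equals
$$\frac1n\int g_s(x_i,x_j)\,U'(x_i,x_j)\,U(x_j,x_i).$$
Now $|g_s|\le\varepsilon+C\mathbf 1_\Delta$, and $\Delta$ is symmetric. The absolute value of the term is therefore at most
$$\frac{\varepsilon}n\|D_ju'\|\,\|D_iu\|+\frac Cn\|\chi_{1j}D_ju'\|\,\|\chi_{1i}D_iu\|.$$
Sum over $i,j$ and apply Cauchy–Schwarz. ∎

### Step 3. Damping the high degrees

Put $t=(\varepsilon\log n)^{1/3}$ and $m=t^{-2}\log n$. Then $t\to0$, $\varepsilon m\to0$, $m\le\log^2n$, and $e^{-tm}$ is negligible.

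Let $\mathcal G$ be the event that no $x_i$ lies in $\Omega_0$ and no pair $(x_i,x_j)$ with $i\neq j$ lies in $\Delta$. Then $\mathbb P(\mathcal G^c)\le2n^2\beta$.

Call a sequence of vectors $\psi$ *tame* if $\psi$ vanishes off $\mathcal G$, $\|\psi\|\le n^{O(1)}$, and the vector $\phi=e^{-t\mathcal N}\psi$ satisfies $\|\phi\|=O(1)$. In vector identities, $o(1)$ refers to the norm.

**Lemma 6.** If $\psi$ is tame, then $[\phi]$ and $[B^*\phi]$ are $o(1)$, and $\|B\phi\|$ and $\|B^*\phi\|$ are $O(1)$. Moreover
$$g_s(x_1,x_1)\phi=v_s\phi+o(1),\qquad e^{-t\mathcal N}\mathbf K\psi=(\Theta+B+B^*)\phi+o(1).\tag{8}$$

*Proof.* The norm $\|\mathbf 1_{\mathcal N>m}\phi\|\le e^{-tm}\|\psi\|$ is negligible. The same holds with $B^*\phi$ in place of $\phi$, because $B^*$ lowers $\mathcal N$ and $\|B\|\le n$. Hence $\|\mathcal N\phi\|=O(m)$, and
$$\varepsilon\langle u,(\mathcal N+1)u\rangle=o(1)(1+\|u\|^2)\qquad\text{for }u\in\{\phi,B^*\phi\}.$$

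Fix $j\ge2$ and put $\psi'=e^{tD_j}\phi=\prod_{i\ne1,j}e^{-tD_i}\psi$. This product commutes with $\chi_{1j}$, so $\chi_{1j}\psi'=0$. Thus $\chi_{1j}D_j\phi=-e^{-t}\chi_{1j}E_j\psi'$. Since $\|\chi_{1j}E_j\|\le\sqrt\beta$ by (H4),
$$\|\chi_{1j}D_j\phi\|\le\sqrt\beta\,\|\phi\|.$$
This proves $[\phi]=o(1)$.

For distinct $i,j\ge2$, apply the same argument to $e^{t(D_i+D_j)}\phi$, using $D_iD_j=I-E_i-E_j+E_iE_j$. It gives $\|\chi_{ij}D_iD_j\phi\|\le3\sqrt\beta\,\|\phi\|$. Since $\chi_{1j}E_iM_i=E_iM_i\chi_{ij}$,
$$\chi_{1j}D_jB^*\phi=\sum_{i\ne1,j}E_iM_i\,\chi_{ij}D_iD_j\phi .$$
By (7), this has norm $O(\sqrt{n\beta})$. The sum over $j$ of the squared norms is $O(n^2\beta)=o(1)$.

So $u=B^*\phi$ satisfies $[u]=o(1)(1+\|u\|)$. By Lemma 5, $\|u\|^2=\langle Bu,\phi\rangle\le C(\|u\|+[u])$. Hence $\|u\|=O(1)$ and $[u]=o(1)$. Lemma 5 also gives $\|B\phi\|=O(1)$.

The operator $\mathcal N$ does not act on $x_1$, so $\phi$ vanishes when $x_1\in\Omega_0$. This gives the first identity in (8). For the second,
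$$e^{-t\mathcal N}\mathbf K\psi=(\Lambda+V+e^{-t}B+e^tB^*)\phi,$$
and we apply (7), (H1) and $t\to0$. ∎

### Step 4. Solving the equation outside $\Sigma$

**Lemma 7.** Fix $z\in\mathbb R\setminus\Sigma$ and $\alpha\in\{0,1\}$. Put $\omega=\omega(z)$, $\rho=\rho(z)$ and $S=(\omega-\Theta)^{-1}$. Suppose that $\psi$ is tame and $(z-\Theta-B-B^*)\phi=\alpha e+o(1)$. Then
$$\phi=SB\phi+\alpha G(z)e+o(1),\qquad \|SB\phi\|\le\rho\|\phi\|+o(1).$$

*Proof.* Put $u=B^*\phi-(z-\omega)\phi$. By Lemma 6, $\|u\|=O(1)$ and $[u]=o(1)$. Since $Se=G(z)e$, the hypothesis can be rewritten as
$$\phi=SB\phi+Su+\alpha G(z)e+o(1).\tag{9}$$
We have $S=\sum_s\Pi_s/(\omega-\theta_s)$. Lemma 5, (H3) and (4) therefore give
$$\|SBu\|\le\rho\|u\|+o(1),\qquad \|SB\phi\|\le\rho\|\phi\|+o(1).$$
Lemma 5, (8) and (3) give $\langle Bu,SB\phi\rangle=(z-\omega)\langle u,\phi\rangle+o(1)$.

Take the inner product of (9) with $Bu$, and use $B^*e=0$:
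$$\|u\|^2=\langle Bu,\phi\rangle-(z-\omega)\langle u,\phi\rangle=\langle SBu,u\rangle+o(1)\le\rho\|u\|^2+o(1).$$
As $\rho<1$, we get $u=o(1)$. Substitute this in (9). ∎

### Step 5. No outliers

Fix $L>0$ and put $h=n^{-L-3}$. We claim that, for large $n$, every $z$ with $\operatorname{dist}(z,\Sigma)\ge\eta$ satisfies
$$\tfrac1n\,\mathbb E\big[\mathbf 1_{\mathcal G}\operatorname{tr}\mathbf 1_{[z-h,z+h]}(K)\big]\le nh^2.\tag{10}$$

Suppose (10) fails at points $z_n$ along a subsequence. Take $\psi=\psi_F$ with $\mathcal E=\mathcal G$ and $F=\mathbf 1_{[z_n-h,z_n+h]}$. By (6), $\|(z_n-\mathbf K)\psi\|\le h\|\psi\|$, and
$$\|\phi\|\ge\langle e,\phi\rangle=\langle e,\psi\rangle=\|\psi\|^2\ge\sqrt n\,h\,\|\psi\|.$$
Rescale $\psi$ so that $\|\phi\|=1$. Then $\|\psi\|\le(\sqrt n\,h)^{-1}$, so $\psi$ is tame and $(z_n-\mathbf K)\psi=o(1)$. By (8),
$$(z_n-\Theta-B-B^*)\phi=o(1).$$
Lemma 6 now shows that $z_n$ is bounded, so we may assume $z_n\to z\notin\Sigma$. Lemma 7 with $\alpha=0$ gives $1\le\rho(z)+o(1)$. This contradiction proves (10).

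We always have $\|K\|\le n$. The points of $[-n,n]$ at distance at least $\eta$ from $\Sigma$ are covered by $O(n/h)$ intervals to which (10) applies. So the probability that $\mathcal G$ holds and one of these points is an eigenvalue is $O(n^3h)=O(n^{-L})$. This proves the first inclusion in (5).

### Step 6. The support is filled

Let $R=1+\max_{x\in\Sigma}|x|$ and $\mathcal E=\mathcal G\cap\{\|K\|\le R\}$. By Step 5, $\mathbb P(\mathcal E)\to1$. For $z>R+1$, take $F(\lambda)=(z-\lambda)^{-1}$ on $[-R,R]$. Then $\psi_F$ is tame and $(z-\mathbf K)\psi_F=\mathbf 1_{\mathcal E}\,e=e+o(1)$. Since $\langle e,SB\phi\rangle=0$, Lemma 7 with $\alpha=1$ gives
$$\tfrac1n\mathbb E[\mathbf 1_{\mathcal E}\operatorname{tr}(z-K)^{-1}]=\langle e,\phi\rangle\to G(z).$$
Hence the expected spectral distribution converges weakly to $\mu$.

An open interval that meets $\operatorname{supp}\mu$ therefore contains at least $cn$ eigenvalues in expectation. Changing one $X_i$ is a perturbation of rank at most $2$, so it changes this count by at most $4$. By the bounded differences inequality, the count is zero with probability at most $e^{-c'n}$. A finite cover of $\operatorname{supp}\mu$ gives the second inclusion in (5). Theorem 4 is proved. ∎

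**Corollary 8.** Assume (H1), and $\|f\|_{L^q}=O(1)$ for every fixed $q$. Assume that for every fixed $\delta>0$, w.o.p.,
$$\max_s|g_s(X,Y)|\le\log^{-2}n,\qquad \max_s|g_s(X,X)-v_s|\le\delta .$$
Then (5) holds w.o.p.

*Proof.* By a diagonal argument we may take $\delta=o(1)$. By Markov's inequality, w.o.p. we also have $|f(X,Y)|\le\sqrt n\log^{-2}n$ and $\|f_X\|_{L^4}\le n$. Let $\beta^2$ be the negligible probability that one of these four bounds fails. Call $x$ *typical* if the conditional failure probability given $X=x$ is at most $\beta$. The atypical points have measure at most $\beta$.

Let $f'(x,y)=f(x,y)$ if both points are typical and $|f(x,y)|\le\sqrt n\log^{-2}n$. Let $f'(x,y)=0$ otherwise. For typical $x$, Hölder's inequality gives $\|f_x-f'_x\|\le n(2\beta)^{1/4}$. For atypical $x$, we have $f'_x=0$. Also $\|f-f'\|_{L^2}$ is negligible. So $f'$ satisfies (H1)–(H4) with $\varepsilon=2\log^{-2}n$, and $K[f']=K[f]$ w.o.p. ∎

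## 3. Independent coordinates: proof of Theorem 1

Write $U\prec\alpha$ if $\|U\|_{L^q}\le p^{o(1)}\alpha$ for every fixed $q$; here $U$ may be deterministic. Put $\zeta=\langle X,Y\rangle/\sqrt p$. Then $\|W(\zeta)\|_{L^q}=O(1)$, by Rosenthal's inequality or, in the subgaussian case, by the moment generating function. Subtracting a constant from $k$ does not change $f$.

We use the standard hypercontractive bound $\|F\|_{L^q}\le C_{q,d}\|F\|_{L^2}$ for polynomials of degree at most $d$ in independent variables of law $\nu_1$. (It follows from Burkholder's inequality by induction on $d$.) Thus $P:L^2\to L^q$ is bounded uniformly in $p$, and $\|f\|_{L^q}=O(1)$. If $(\pi_j)$ is an orthonormal basis of $\mathcal V$, then
$$\sum_j\pi_j(X)^2\prec p^{\ell-1}.\tag{11}$$

Let $\Pi_1$ be the projection onto the span of $\{x_S:|S|=\ell\}$, and let $\Pi_0=I-\Pi_1$. We verify the hypotheses of Corollary 8 with
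$$\theta_1=a\sqrt{\gamma\,\ell!},\qquad v_1=a^2,\qquad v_0=b.\tag{12}$$
For these parameters, $\mu=\mu_{a,b,\gamma}$ and $\Sigma=\operatorname{supp}\mu$.

### 3.1 Fourier reduction

Let $A_\tau$ be the operator on complex $L^2(\nu_1)$ with kernel $e^{i\tau xy}$. The kernel $e^{is\langle x,y\rangle/\sqrt p}$ on $\mathbb R^p$ then defines the operator $A_{s/\sqrt p}^{\otimes p}$. For each $J$, in Hilbert–Schmidt norm,
$$A_\tau=\sum_{j=0}^J\frac{(i\tau)^j}{j!}\,|x^j\rangle\langle x^j|+O(|\tau|^{J+1}).\tag{13}$$
So the second singular value of $A_\tau$ is $|\tau|+O(\tau^2)$. Since $\|A_\tau\|_{HS}=1$, there are $c,\tau_*>0$ such that
$$\|A_\tau\|\le e^{-c\tau^2}\qquad(|\tau|\le\tau_*).$$

In case (b), Plancherel's theorem also gives $\|A_\tau\|\le C|\tau|^{-1/2}$. Moreover $\|A_\tau\|<1$ for every $\tau\neq0$. Otherwise $A_\tau$ would have rank one, which would force $e^{i\tau(x-x')(y-y')}=1$ almost surely. By continuity, $\sup_{|\tau|\ge\tau_*}\|A_\tau\|<1$ in this case.

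Put $R=(\log p)^{3/4}$. Truncating the coordinate products at $p^{1/4}$ and applying Bernstein's inequality shows that $\mathbb P(|\zeta|>R)$ is negligible. Let $k_R(t)=k(t)\chi(t/R)$, where $\chi$ is a fixed smooth cutoff that equals $1$ on $[-1,1]$ and is supported in $[-2,2]$. Since $W(2R)=p^{o(1)}$, the transform $\hat k_R(s)=\frac1{2\pi}\int k_R(t)e^{-ist}dt$ satisfies $\sup_s|\hat k_R(s)|\prec1$.

In case (b), put $k^\circ=k_R$. In case (a), put
$$k^\circ(t)=\int k_R(t-u/\sqrt p)\,\varphi(u)\,du.$$
Here $\varphi$ is a real even Schwartz function such that $\int\varphi(u)e^{-i\tau u}du$ equals $1$ near $\tau=0$ and vanishes for $|\tau|\ge\tau_*$. In both cases, for every $q$,
$$\|(k-k^\circ)(\zeta)\|_{L^q}=o(p^{-\ell/2}).\tag{14}$$
Indeed, the cutoff has a negligible effect. In case (a), all moments of $\varphi$ of positive order vanish, and the range $|u|>p^{1/4}$ contributes negligibly. Up to a negligible term, Taylor's formula therefore bounds $|k_R(t)-k^\circ(t)|$ by
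$$Cp^{-\ell/2}\sup_{|v|\le p^{-1/4}}|k_R^{(\ell)}(t+v)-k_R^{(\ell)}(t)|.$$
This supremum is at most $CW(t)$ and tends to $0$ locally uniformly, which gives (14).

Let $\mathcal I=[-\log p,\log p]$. We have $\sup|\hat k^\circ|\prec1$, and $\hat k^\circ=\hat k_R$ on $\mathcal I$ for large $p$. The bounds on $\|A_\tau\|$ show that, for every fixed $q$,
$$\int_{\mathbb R\setminus\mathcal I}|\hat k^\circ(s)|\,\|A_{s/\sqrt p}\|^{p/q}\,ds\quad\text{is negligible.}\tag{15}$$
Since $\mathbb E[e^{is\xi}H_d(\xi)]=(is)^de^{-s^2/2}/\sqrt{d!}$, we also have, up to a negligible error,
$$\int_{\mathcal I}\hat k^\circ(s)(is)^de^{-s^2/2}ds=\sqrt{d!}\,a_d.\tag{16}$$

Below we insert $k^\circ(t)=\int\hat k^\circ(s)e^{ist}ds$ inside expectations. In case (b), this is justified by convolving $k^\circ$ with a Gaussian whose variance tends to zero. The limit may be taken because $k^\circ$ is bounded, its arguments have densities, and the resulting integrals converge absolutely by (15).

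### 3.2 The integral operator

**Lemma 9.** We have $\|P^\perp T_\kappa\|\prec p^{-\ell/2}$ and $\|p^{\ell/2}T_f-a\sqrt{\ell!}\,\Pi_1\|\to0$. In particular, (H1) holds.

*Proof.* Note that $T_f=P^\perp T_\kappa P^\perp$. By (14)–(16), it suffices to prove the following bounds, uniformly for $s\in\mathcal I$, with $\tau=s/\sqrt p$ and $A=A_\tau$:
$$\|P^\perp A^{\otimes p}\|\prec p^{-\ell/2},\qquad \|P^\perp A^{\otimes p}P^\perp-(i\tau)^\ell e^{-s^2/2}\Pi_1\|\prec p^{-(\ell+1)/2}.\tag{17}$$

On $L^2(\nu_1)$, let $E$ be the projection onto the constants. Write $D=I-E=D'+D''$, where $E+D'$ is the projection onto the polynomials of degree at most $\ell+1$. By (13),
$$\|DAE\|+\|EAD\|=O(\tau^2),\qquad DAD=i\tau|x\rangle\langle x|+O(\tau^2),\qquad \|D''A\|=O(|\tau|^{\ell+2}).$$

Put $\lambda=\sqrt p/\log^2p$ and $U=E+\lambda D'+\lambda^{\ell+1}D''$. Consider the blocks of $UA$ with respect to $E$ and $D$. For large $p$, the diagonal blocks have norms at most $1$ and $\frac12$. The off-diagonal blocks have norm $O(p^{-1/2})$. Hence $\|UA\|\le1+O(1/p)$, and
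$$\|U^{\otimes p}A^{\otimes p}\|=O(1).$$

Let $P_S$ be the tensor product with $D$ in the coordinates of $S$ and $E$ elsewhere, and let $P_\ell=\sum_{|S|=\ell}P_S$. The operator $U^{\otimes p}$ commutes with $P$ and $P_\ell$. It is at least $\lambda^\ell$ on the range of $P_\ell$. By the definition of $\mathcal V$, it is at least $\lambda^{\ell+1}$ on the range of $P^\perp-P_\ell$. This proves the first bound in (17). Applied also to $A^*=A_{-\tau}$, it lets us replace $P^\perp$ by $P_\ell$ on both sides in the second bound.

Let $|S|=|S'|=\ell$ and $|S\setminus S'|=j$. The block $P_SA^{\otimes p}P_{S'}$ is a tensor product. It has $\ell-j$ factors $DAD$ and $2j$ factors $DAE$ or $EAD$, and its other factors are $EAE$. Its norm is thus $O(|\tau|^{\ell+3j})$. For each $S$ there are $O(p^j)$ such sets $S'$. By the block Schur test, the blocks with $j\ge1$ together have norm
$$O\Big(\sum_{j=1}^\ell p^j|\tau|^{\ell+3j}\Big)\prec p^{-(\ell+1)/2}.$$

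The block with $S=S'$ is $\langle1,A1\rangle^{p-\ell}(DAD)^{\otimes S}$. Since $\langle1,A1\rangle=1-\tau^2/2+O(|\tau|^3)$, this block equals $(i\tau)^\ell e^{-s^2/2}|x_S\rangle\langle x_S|$ up to an error $\prec p^{-(\ell+1)/2}$. This proves (17). ∎

### 3.3 The functions $g_s$

**Lemma 10.** For every $k$ satisfying (a) or (b),
$$\langle\kappa_X,1\rangle-a_0\prec p^{-1/2},\qquad \langle\kappa_X,\kappa_Y\rangle-a_0^2\prec p^{-1/2}.$$

*Proof.* By (14), we may replace $k$ by $k^\circ$ in the inner products. Let $\hat\nu_1$ be the characteristic function of $\nu_1$. For $(X,Y)=(x,y)$, the second inner product becomes
$$\iint\hat k^\circ(s)\hat k^\circ(s')\,\Phi(s,s')\,ds\,ds',\qquad \Phi=\prod_{j=1}^p\hat\nu_1(u_j),\quad u_j=\tau x_j+\tau'y_j,$$
where $\tau=s/\sqrt p$ and $\tau'=s'/\sqrt p$.

We have $\hat\nu_1(u_j)=(A_\tau e^{i\tau'y_j\,\cdot})(x_j)$, so $\mathbb E|\Phi|^2\le\|A_\tau\|^{2p}$. The same holds with $\tau'$. As $|\Phi|\le1$, it follows that $\|\Phi\|_{L^q}\le(\|A_\tau\|\|A_{\tau'}\|)^{p/q}$ for $q\ge2$. By (15), the integral outside $\mathcal I^2$ is negligible in $L^q$.

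On $\mathcal I^2$, use $|\hat\nu_1(u)-e^{-u^2/2}|\le C|u|^3$ and Rosenthal's inequality:
$$|\Phi-e^{-(s^2+s'^2)/2}|\le C\sum_j|u_j|^3+\Big|\sum_ju_j^2-s^2-s'^2\Big|\prec p^{-1/2}.$$
Now (16) with $d=0$ gives the second claim. The first follows in the same way from $\Phi(s,0)$. ∎

**Off the diagonal.** Assume $a_0=0$. We use the tensor-power argument familiar from the Welch bounds. For even $q$ and a real unit vector $F\in L^2(\nu)$,
$$\|T_\kappa F\|_{L^q}^q=\big\langle\mathbb E\,\kappa_X^{\otimes q},F^{\otimes q}\big\rangle\le\big\|\mathbb E\,\kappa_X^{\otimes q}\big\|=\big(\mathbb E\langle\kappa_X,\kappa_Y\rangle^q\big)^{1/2}.$$
So $\|T_\kappa\|_{2\to q}\prec p^{-1/4}$ by Lemma 10. Since $P$ is bounded on $L^q$, also $\|T_f\|_{2\to q}\prec p^{-1/4}$. Finally $g_s(X,Y)=(T_f\Pi_sf_Y)(X)$, so $\|g_s\|_{L^q}\le\|T_f\|_{2\to q}\|f\|_{L^q}$. Hence
$$g_s(X,Y)\prec p^{-1/4}.\tag{18}$$

**On the diagonal.** We have $f_x=P^\perp\kappa_x-P^\perp T_\kappa\sum_j\pi_j(x)\pi_j$. By Lemma 9 and (11),
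$$\|f_X-P^\perp\kappa_X\|\prec p^{-1/2}.\tag{19}$$

Put $w_j=x_jy_j/\sqrt p$, $\sigma_d=\sum_{|S|=d}w_S$ and $Z_d=\sqrt{d!}\,\sigma_d$. Then $\sigma_1=\zeta$, and
$$\sigma_1\sigma_d=(d+1)\sigma_{d+1}+\frac{p-d+1}p\,\sigma_{d-1}+\sum_{|S|=d}\ \sum_{j\in S}\Big(w_j^2-\frac1p\Big)w_{S\setminus\{j\}}.$$
In the last sum, terms with different $S$ are orthogonal, so that sum has $L^2$ norm $O(p^{-1/2})$. Hypercontractivity and the Hermite recurrence then give, by induction on $d$,
$$H_d(\zeta)-Z_d(X,Y)\prec p^{-1/2}.$$

Fix $L>\ell$. The functions $H_d^2$ and $(k-\sum_{d\le L}a_dH_d)^2$ satisfy (a) or (b) with a larger $M$. Apply the first estimate of Lemma 10 to them. We find that w.o.p., for $d\le L$,
$$\|Z_d(X,\cdot)\|=1+o(1),\qquad \Big\|\kappa_X-\sum_{d\le L}a_dZ_d(X,\cdot)\Big\|^2\le\sum_{d>L}a_d^2+o(1).$$

The functions $Z_d(x,\cdot)$ are mutually orthogonal. They lie in $\mathcal V$ for $d<\ell$ and in the range of $\Pi_1$ for $d=\ell$. For $d>\ell$ they are orthogonal to both spaces, and these two spaces are orthogonal to each other. Taking $L$ large and using (19), we get, for every fixed $\delta>0$, w.o.p.,
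$$|g_1(X,X)-a^2|\le\delta,\qquad |g_0(X,X)-b|\le\delta .$$

Together with (18) and Lemma 9, this verifies the hypotheses of Corollary 8. The Borel–Cantelli lemma gives (2) almost surely.

### 3.4 The low-rank part

We have
$$\kappa-f=(P\otimes I)\kappa+(P^\perp\otimes P)\kappa .$$
So the matrix $n^{-1/2}(\kappa-f)(X_i,X_j)$, with its diagonal included, has rank at most $2\dim\mathcal V$. At $(x,x)$, each of the two terms has the form $\sum_j\pi_j(x)\langle h_x,\pi_j\rangle$, with $h=\kappa$ or $h=(P^\perp\otimes I)\kappa$. By Cauchy–Schwarz, Bessel's inequality and (11), each diagonal entry is $\prec(p^{\ell-1}/n)^{1/2}\le p^{-c/2}$. A union bound and Borel–Cantelli complete the proof of Theorem 1. ∎

## 4. The sphere and the cube: proofs of Theorems 2 and 3

In both spaces $L^2(\nu)=\bigoplus_d\mathcal Y_d$. Here $\mathcal Y_d$ is the space of spherical harmonics of degree $d$, or the span of $\{x_S:|S|=d\}$. We use the following standard facts.

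* The dimension $N_d$ of $\mathcal Y_d$ is asymptotic to $p^d/d!$ for fixed $d$. On the sphere it increases with $d$.
* The projection onto $\mathcal Y_d$ has kernel $N_dQ_d(x,y)$, where $|Q_d|\le Q_d(x,x)=1$.
* The function $\sqrt{N_d}\,Q_d(X,Y)$ is the $d$-th orthonormal polynomial of $\zeta=\langle X,Y\rangle/\sqrt p$.
* We have $\kappa=\sum_d\lambda_dN_dQ_d$, where $\lambda_d=\mathbb E[\kappa Q_d]$ is the eigenvalue of $T_\kappa$ on $\mathcal Y_d$.

The law of $\langle x,Y\rangle$ does not depend on $x$. Hence the entries of $K[\kappa]$ in any one row are independent, and the entries above the diagonal are pairwise independent. Since $f=\sum_{d\ge\ell}\lambda_dN_dQ_d$, in the setting of Theorem 2 we have
$$\sup|\kappa-f|\le\|\kappa\|_{L^2}\sum_{d<\ell}\sqrt{N_d}\le C\|\kappa\|_{L^2}\sqrt{n/p}.\tag{20}$$

**Lemma 11.** Put $t=\langle x,y\rangle/p$. On the sphere, $|Q_d|\le|t|+(p-1)^{-1/2}$ for $d\ge1$. On the cube, $|Q_{p-d}|=|Q_d|$, and for $1\le d\le p/2$,
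$$|Q_d|\le\min\big\{|t|+d/p,\ (p+1)e^{-d(1-|t|)/2}\big\}.$$
Consequently, in both spaces, w.o.p. $|Q_d(x,Y)|\le2p^{-1/3}$ for all $d$ with $N_d>1$.

*Proof.* On the sphere, Laplace's formula reads $Q_d=\mathbb E(t+i\sqrt{1-t^2}\,U)^d$, where $U$ is a coordinate of a uniform point of $S^{p-2}$. The base has modulus at most $\min(1,|t|+|U|)$, which gives the bound.

On the cube, $Q_d$ is the mean of $z_S$ over a uniform $d$-set $S$, where $z_j=x_jy_j$. Form $p(1-|t|)/2$ disjoint pairs of coordinates on which $z$ has opposite signs. Say that $S$ *splits* a pair if it contains exactly one element of it. Switching the first split pair reverses the sign of $z_S$. So $|Q_d|\le\mathbb P(S\text{ splits no pair})$.

If $S$ splits no pair, then a randomly chosen element of $S$ is unpaired or has its partner in $S$. This has probability at most $|t|+d/p$.

For the other bound, include the coordinates in $S$ independently with probability $d/p$. The pairs are then split independently, each with probability at least $d/p$. Now condition on $|S|=d$, an event of probability at least $1/(p+1)$.

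Finally, $\mathbb P(|t|>p^{-1/3})\le2e^{-p^{1/3}/2}$ in both spaces. On the cube, use the first bound for $d\le\sqrt p$ and the second for $\sqrt p<d\le p/2$. ∎

### 4.1 Sufficiency in Theorem 2

We first check three properties:
$$\sup_p\,u^4\,\mathbb P(|k(\zeta)|>u)\to0\quad\text{as }u\to\infty;\tag{21}$$
$$\mathbb Ek(\zeta)^2\to\mathbb Ek(\xi)^2,\qquad \sqrt{N_d}\,\lambda_d\to a_d\quad\text{for fixed }d;\tag{22}$$
$$\sup_{d>\ell}|\lambda_d|=o(p^{-\ell/2}).\tag{23}$$
The moments of $\zeta$ converge to those of $\xi$, so its orthonormal polynomials converge coefficientwise to the $H_d$.

*The sphere.* Take $p\ge3$. The density of $\zeta$ is $c_p(1-u^2/p)^{(p-3)/2}$ on $|u|<\sqrt p$. It converges pointwise to the Gaussian density and is bounded by a constant multiple of it. This gives (21) and (22). The bound $|\lambda_d|\le\|\kappa\|_{L^2}N_d^{-1/2}$ gives (23).

*The cube.* For independent signs $z_j$, Stirling's formula gives
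$$\mathbb P(z_1+\dots+z_q=s)\le Cq^{-1/2}e^{-s^2/2q}.\tag{24}$$
Hence $\mathbb P(|\zeta|>u)\le Cu^{-1}e^{-u^2/2}$. With $|k(t)|\le Ce^{t^2/8}$, this gives (21). Then (22) follows from the central limit theorem, the continuity of $k$, and uniform integrability.

For (23), let $U_1,\dots,U_\ell$ be independent and uniform on $[-1,1]$. For absolutely continuous $F$,
$$\mathbb E[F(u+z_1/\sqrt p)\,z_1]=p^{-1/2}\,\mathbb EF'(u+U_1/\sqrt p).\tag{25}$$
Apply this $\ell$ times to $\lambda_d=\mathbb E[k(\sum_jz_j/\sqrt p)\,z_1\cdots z_d]$. For $d>\ell$ we get
$$p^{\ell/2}\lambda_d=\mathbb E[k^{(\ell)}(\zeta')\,z_{\ell+1}\cdots z_d],\qquad \zeta'=\frac{U_1+\dots+U_\ell+z_{\ell+1}+\dots+z_p}{\sqrt p}.$$
By (24) and $|\zeta'|\le\sqrt p$, the density of $\zeta'$ is at most $C_\ell e^{-u^2/2}$. Let $F\in C_c^1(\mathbb R)$. One more application of (25), to $F$, gives
$$\sup_{d>\ell}p^{\ell/2}|\lambda_d|\le C\,\mathbb E|k^{(\ell)}(\xi)-F(\xi)|+p^{-1/2}\|F'\|_\infty .$$
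Since $C_c^1$ is dense in Gaussian $L^1$, (23) follows.

*Truncation.* In either space, put $f'=f\,\mathbf 1_{|\kappa|\le n^{2/5}}$. This is again a function of the inner product; call its eigenvalues $\lambda'_d$. By (21), $\mathbb P(|\kappa|>n^{2/5})=O(n^{-8/5})$, and $f$ is bounded in $L^3$. Hence $\|f-f'\|_{L^2}\to0$, and
$$|\lambda'_d-\lambda_d\mathbf 1_{d\ge\ell}|\le\mathbb E|f-f'|=O(n^{-4/5}).$$

We apply Theorem 4 to $f'$, with the parameters (12) and with $\Pi_1$ the projection onto $\mathcal Y_\ell$. Hypothesis (H1) follows from (22) and (23). Hypothesis (H2), with $\varepsilon=\log^{-2}n$, follows from (20). Moreover
$$g_1=\lambda_\ell'^{\,2}N_\ell Q_\ell,\qquad g_0=\sum_{d\ne\ell}\lambda_d'^{\,2}N_dQ_d .$$
On the diagonal these are constants tending to $a^2$ and $b$, which gives (H3). The terms with $N_d=1$ are $O(1/n)$, so Lemma 11 gives (H4) with a negligible $\beta$. Thus (2) holds for $K[f']$.

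The probability that some row of $K[f-f']$ has two nonzero entries is $O(n\cdot(n\cdot n^{-8/5})^2)=o(1)$. When no row does, the norm of $K[f-f']$ is the largest absolute value of an entry. This tends to $0$ in probability by (20), (21) and a union bound. So (2) holds in probability for $\widetilde K$.

### 4.2 Necessity and sharpness

Fix $L>0$, and let $J$ count the pairs $i<j$ with $|\kappa(X_i,X_j)|>L\sqrt n$. By pairwise independence, $\mathbb P(J>0)\ge\mathbb EJ/(1+\mathbb EJ)$. By (20), $J>0$ implies $\|\widetilde K\|\ge L-o(1)$.

*The sphere.* Suppose $u_j^4\,\mathbb P(|k(\xi)|>u_j)\ge c$ for some $u_j\to\infty$. Choose $p=p_j$ such that $u_j/2\le L\sqrt n\le u_j$. On $[-p^{1/4},p^{1/4}]$, the density of $\zeta$ is at least a constant multiple of the Gaussian density. The Gaussian mass outside this interval is negligible. Hence $\liminf_j\mathbb EJ>0$. Taking $L$ large shows that (2) fails. This completes part 1.

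*Growth on the cube.* Let $k(t)=e^{ct^2}$ with $1/8<c<1/4$. Then $\|\kappa\|_{L^2}=O(1)$. By the de Moivre–Laplace estimate, $\mathbb EJ=n^{2-1/(4c)+o(1)}\to\infty$ for every $L$. So $\|\widetilde K\|\to\infty$ in probability.

*Smoothness on the cube.* Let $v_i$ be the product of all coordinates of $X_i$. The Rayleigh quotient $n^{-1}v^\top\widetilde Kv$ has mean $(n-1)n^{-1/2}\lambda_p$. Its summands are pairwise independent, so its variance is $O(1/n)$. Thus
$$\|\widetilde K\|\ge\sqrt n\,|\lambda_p|-o(1)\quad\text{in probability.}\tag{26}$$
Take
$$k(t)=\sum_{j\ge1}j\,2^{-j\ell}\cos(2^{j-1}\pi t).$$
This function is bounded. Its derivative of order $\ell-1$ is a lacunary series with coefficients $O(j2^{-j})$, so it is Hölder of every exponent less than $1$.

When $4$ divides $p$, we have $\mathbb E[\cos(\tau\sum_iz_i)\prod_iz_i]=(\sin\tau)^p\ge0$. So every term of the series contributes nonnegatively to $\lambda_p$. For $p=4^j$, the $j$-th term has $\tau=\pi/2$, which gives $\lambda_p\ge jp^{-\ell/2}$. By (26), $\|\widetilde K\|\to\infty$ along this sequence. Theorem 2 is proved. ∎

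**Remark.** Simple kernels show the same obstruction. Let $\ell=2$ and $k(t)=|t|-cH_2(t)$, with $c$ chosen so that $a=0$. The limiting law is then a semicircle law that does not depend on $\gamma$. For Gaussian or spherical data, $\widetilde K$ has no outliers, by Theorems 1(b) and 2. On the cube with $p$ even,
$$|\lambda_p|=p^{-1/2}\,\mathbb P(z_3+\dots+z_p=0)\sim\sqrt{2/\pi}\,/p .$$
By (26), $\|\widetilde K\|\ge\sqrt{2\gamma/\pi}-o(1)$, so there is an outlier when $\gamma$ is large.

### 4.3 Proof of Theorem 3

Take $f=\sqrt N\,Q_d$, and let $\Pi_1$ be the projection onto $\mathcal Y_d$. Then
$$\Gamma=I+\sqrt{n/N}\,K[f],\qquad T=\sqrt{n/N}\,\Pi_1,\qquad g_1=Q_d,\qquad g_0=0.$$

Suppose $d\le(\alpha_*-c)p$. With $t$ as in Lemma 11, we define a set of bad pairs and let $\beta$ be the measure of each of its sections.

* If $d\le p^{1/5}$, a pair is bad when $|t|>p^{-1/3}$. Then $\beta\le2e^{-p^{1/3}/2}$ and $\log n=O(p^{1/5}\log p)$. For the other pairs, $|Q_d|\le2p^{-1/3}$.
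* If $d>p^{1/5}$, a pair is bad when $1-|t|<2p^{-1/10}$. Then $\beta\le2^{-p+o(p)}$, while the entropy bound on $\binom pd$ gives $n^2\le C2^{(1-c')p}$ for some $c'>0$. For the other pairs, $|Q_d|\le(p+1)e^{-p^{1/10}}$.

In both cases $n^2\beta\to0$, and $|Q_d|=o(1/\log n)$ uniformly off the bad pairs.

Let $f'$ be $f$ set to zero on the bad pairs. Then $\|f_x-f'_x\|^2\le N\beta=o(1/n)$ for every $x$. So $T$ changes by $o(1)$ in norm, and each $g_s$ changes by $o(n^{-1/2})$. Hence Theorem 4 applies to $f'$ with $\theta_1=\sqrt y$, $v_1=1$ and $v_0=0$. Also $K[f']=K[f]$ with probability $1-o(1)$. The image of $\mu$ under $x\mapsto1+\sqrt y\,x$ has $R$-transform $1/(1-yw)$, so it is the Marchenko–Pastur law of ratio $y$. This proves the first claim.

If $(\alpha_*+c)p\le d\le p/2$, then $n^22^{-p}\to\infty$. With probability tending to $1$, two of the $X_i$ coincide, and then $0\in\operatorname{spec}\Gamma$. For $y<1$, the Marchenko–Pastur support is bounded away from $0$. ∎
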